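\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{againA}{Theorem \ref{thm:prophet}}
\newtheorem*{againB}{Theorem \ref{thm:secretary}}
\newtheorem*{againC}{Theorem \ref{thm:hard}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\vo}{\mathbf{1}}

\begin{document}
\title{The Competitive Ratio of Sparse Online Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study packing integer programs whose columns arrive online and have at most $k$ nonzeroes each. If no entry exceeds half of its capacity, ratio $O(k)$ is known both for independent arrivals from known distributions and for arrivals in random order. We show that without this assumption the optimal ratio in both models is $(1+o(1))2^k$. First, we give a prophet inequality with ratio $2^k+O(1.8^k)$. Second, we give a random-order algorithm with ratio $(1+O(1/k))2^k$. Both run in polynomial time. Third, for every $k$, no online algorithm has ratio less than $2^k$, even for i.i.d.\ arrivals; earlier lower bounds were at most linear in $k$. The proof rests on an exponential moment bound for a discrete Hilbert transform. It follows that online contention resolution for column-sparse packing is exponentially harder than offline contention resolution. Finally, with $m$ constraints we give a prophet inequality with ratio $O(k\log m)$, and we show that a factor $(\log m)^{1-o(1)}$ is necessary once $k\ge 2\ln\ln m$.
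\end{abstract}

\section{Introduction}
How much is lost when a packing integer program with sparse columns must be solved online? Offline, programs with at most $k$ nonzeroes per column have an $O(k)$-approximation whatever the sizes of the entries~\cite{BKNS}. The known online algorithms with ratio $O(k)$ all need the entries to be bounded away from the capacities. For a single knapsack, dropping such an assumption costs a constant factor. We ask what it costs for sparse programs.

There are $m$ \emph{resources}, each scaled to have capacity 1. An \emph{option} $o$ has a value $c(o)\ge0$ and a column $a(o)\in[0,1]^m$ with at most $k$ nonzeroes. A \emph{request} is a finite set of options. The algorithm knows $k$, $m$ and the number $n$ of requests. When a request arrives, the algorithm may irrevocably accept one of its options, provided that the accepted columns still sum to at most $\vo$. Declining a request is the same as accepting the \emph{null option}, whose value and column are zero. We call this problem \emph{$k$-sparse online packing}.

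In the \emph{prophet model} the requests arrive in a fixed order and are drawn independently from known distributions, each given by an explicit finite list. The \emph{i.i.d.\ model} is the case where these distributions are equal. In the \emph{random-order model} an adversary chooses the requests, which are unknown to the algorithm, and they arrive in uniformly random order. An algorithm has \emph{ratio $\rho$} if $\E[\OPT]\le\rho\,\E[\ALG]$ on every instance, where $\OPT$ is the best value in hindsight and $\ALG$ is the value accepted. A ratio in either the prophet or the random-order model gives the same ratio in the i.i.d.\ model; for the latter, condition on the multiset of requests.

\subsection{Algorithms for the Prophet Model}
D\"utting, Feldman, Kesselheim and Lucier~\cite{DFKL} gave a posted-price algorithm with ratio $8k+\epsilon$ when all entries are at most $1/2$. They removed this restriction for a single knapsack, but not for sparse programs.

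The usual way to handle larger entries is to toss a coin for each constraint, which decides whether it serves its entries above $1/2$ or its other entries. Feldman, Svensson and Zenklusen~\cite{FSZ} use such a coin for knapsack constraints, and Adamczyk and W{\l}odarczyk~\cite{AW} use independent coins for $q$ knapsacks, losing a factor $O(q2^q)$. The same method readily gives ratio $O(k2^k)$ for our problem. Our first result, proved in Section~\ref{sec:prophet}, brings the factor in front of $2^k$ down to $1+o(1)$.

\begin{theorem}\label{thm:prophet}
In the prophet model, $k$-sparse online packing has a polynomial time algorithm with ratio $2^k+O(1.8^k)$.
\end{theorem}

The idea is as follows. With fair coins, an option gets the outcomes it needs with probability $2^{-k}$. After that, it is unlikely to be blocked unless an earlier option has nearly the same pattern of large entries. But if such an option is likely to occur, we can find one in a sample and bias the coins towards it, which succeeds exponentially more often than $2^{-k}$. So it suffices to use the biased coins on a vanishing fraction of the runs.

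\subsection{Algorithms for the Random-Order Model}
Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV} obtained ratio $O(k^{1/(B-1)})$ when all entries are at most $1/B$ and $B\ge2$. Naori and Raz~\cite{NR} pointed out that competitive algorithms were known only in this range, and gave ratio $O(m)$ for arbitrary entries. In Section~\ref{sec:secretary} we prove a bound that depends only on $k$.

\begin{theorem}\label{thm:secretary}
In the random-order model, $k$-sparse online packing has a polynomial time algorithm with ratio $(1+O(1/k))2^k$.
\end{theorem}

We generate candidate options by the method of~\cite{KRTV}, and let earlier candidates play the role of the sample.

\subsection{Hardness}
The lower bounds that we know of are at most linear in $k$; see, e.g., the $\Omega(m)$ bound of~\cite{NR}. One might expect the factor $2^k$ to be an artifact of the coins, because this is what happened offline. There the first ratio depending only on $k$ was $O(k^22^k)$~\cite{P09}, and it was soon improved to $O(k^2)$~\cite{PC}, to $O(k)$~\cite{BKNS}, and later to $2k+o(k)$~\cite{BSSX}. Our main result, proved in Section~\ref{sec:hard}, is that online the whole factor is necessary. It needs no complexity assumption.

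\begin{theorem}\label{thm:hard}
For every $k\ge1$, no algorithm for $k$-sparse online packing has ratio less than $2^k$ in the i.i.d.\ model, even if each request has one option. In the prophet model the same holds even if the matrix is fixed and only the values are random.
\end{theorem}

Our instances use pools of resources of geometrically growing size, with values inversely proportional to size. Pools of this kind appear in the lower bound of Fotakis, Platanos and Tolias~\cite{FPT} for matroid intersection, which follows the ``big decisions first'' principle of Rubinstein and Singla~\cite{RS}. What is new here is the use of tiny and full entries, arranged so that for \emph{every} set of resources already in use, only about a $2^{-k}$ fraction of the arriving value is compatible with that set.

The hard instances have very many resources. The next result shows that $m$ must be doubly exponential in $k$ for the ratio to be exponential.

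\begin{theorem}\label{thm:few}
(a) In the prophet model there is a polynomial time algorithm with ratio $O(k\log 2m)$. (b) If $m$ is large and $k\ge2\ln\ln m$, every algorithm has ratio $\Omega(\log m/(\log\log m)^2)$, even in the i.i.d.\ model.
\end{theorem}

\subsection{Other Work}
Contention resolution schemes were introduced by Chekuri, Vondr\'ak and Zenklusen~\cite{CVZ}, and their online version in~\cite{FSZ}. Here we are given a matrix $A$ with entries in $[0,1]$ and at most $k$ nonzeroes per column, and a vector $x\in[0,1]^n$ with $Ax\le\vo$. Column $j$ is \emph{active} with probability $x_j$, independently. A scheme accepts a feasible set of active columns. It is \emph{$\gamma$-selectable} if each column is accepted with probability at least $\gamma$ given that it is active. Offline, $\gamma=1/(8k)$ is achievable~\cite{CVZ}. When the columns are revealed online in a fixed order, Jiang, Ma and Zhang~\cite{JMZ} showed that the best $\gamma$ for one knapsack is $1/(3+e^{-2})$. Our proofs give the following.

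\begin{cor}\label{cor:ocrs}
The best selectability of online contention resolution for $k$-column-sparse packing is at least $1/(2^k+O(1.8^k))$ and at most $2^{-k}$.
\end{cor}

If accepted options may be discarded later and entries are at most $1-\epsilon$, Chan, Jiang, Tang and Wu~\cite{CJTW} obtain ratio $O(k/\epsilon^2)$ even for adversarial input.

\subsection{Summary}
Table~\ref{tab} compares the bounds in terms of $k$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|cc|}
\hline
 & Entries at most $1/2$ & \multicolumn{2}{c|}{Arbitrary entries}\\
 & upper bound & lower bound & upper bound\\
\hline
Prophet and i.i.d. & $8k+\epsilon$ \cite{DFKL} & $\boldsymbol{2^k}$ & $\boldsymbol{2^k+O(1.8^k)}$\\
Random order & $O(k)$ \cite{KRTV} & $\boldsymbol{2^k}$ & $\boldsymbol{(1+O(1/k))2^k}$\\
\hline
\end{tabular}
\caption{Competitive ratios for $k$-sparse online packing. Bold entries are proved here.}\label{tab}
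\end{table}

\section{Ratio $2^k+O(1.8^k)$ in the Prophet Model}\label{sec:prophet}
Our algorithms work in two stages. The first turns the $j$th request into a single option $o_j$, possibly null, which we call a \emph{proposal}. The second, a \emph{filter}, declares some proposals \emph{eligible}. An eligible proposal is accepted if it fits, and all other proposals are rejected. We begin with the filters, which are shared by both models. Their random choices are independent of the proposals.

Let $S(o)$ be the support of $a(o)$, and let $B(o)=\{i: a_i(o)>1/2\}$ be the set of resources where $o$ is \emph{big}. Define the \emph{interference} of $o'$ with $o$, and the total interference with the $j$th proposal, by
\[
w(o',o)=2\sum_{i\in S(o)}a_i(o'),\qquad W_j=\sum_{u<j}w(o_u,o_j).
\]
Note that $w(o',o)>1$ whenever $B(o')$ meets $S(o)$.

\begin{defn}
For a set $X$ of resources let $D(X,o)=|(X\cap S(o))\mathbin{\triangle}B(o)|$. The option $o$ \emph{matches} $X$ if $D(X,o)=0$. An option $o'$ is \emph{close to} $o$ if $D(B(o'),o)\le k/4$. The option $o$ is \emph{light} if $|B(o)|\le k/4$.
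\end{defn}

If $o$ is not light and $o'$ is close to $o$, then $B(o')$ meets $B(o)$.

\begin{lem}\label{lem:fit}
Suppose that all eligible proposals match the same set $X$. If $o_j$ is eligible and does not fit, then the sum of $w(o_u,o_j)$ over eligible $o_u$ with $u<j$ exceeds 1.
\end{lem}
\begin{proof}
Some $i\in S(o_j)$ has a current load $\ell$ with $\ell+a_i(o_j)>1$. It is enough to show $\ell>1/2$. This is immediate if $i\notin B(o_j)$. Otherwise $i\in X$. As $\ell>0$, some accepted proposal uses $i$, and since it matches $X$ it is big there.
\end{proof}

The \emph{fair filter} picks a uniformly random set $X$ of resources. It declares $o_j$ eligible if $o_j$ matches $X$ and an independent coin with success probability $2^{|S(o_j)|-k}$ succeeds.

\begin{lem}\label{lem:fair}
Fix the proposals. If no earlier proposal is close to $o_j$, the fair filter accepts $o_j$ with probability at least $2^{-k}(1-2^{-k/4}W_j)$.
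\end{lem}
\begin{proof}
The proposal $o_j$ is eligible with probability exactly $2^{-k}$. Condition on this event, which fixes $X\cap S(o_j)$ and leaves the rest of $X$ uniform. Let $u<j$ and $I=S(o_u)\cap S(o_j)$. If $B(o_u)\cap I\ne B(o_j)\cap I$, then $o_u$ is not eligible. Otherwise it is eligible with probability
\[
2^{-(|S(o_u)|-|I|)}\cdot2^{|S(o_u)|-k}=2^{|I|-k}.
\]
In this case the set $(B(o_u)\cap S(o_j))\mathbin{\triangle}B(o_j)$ lies in $S(o_j)\setminus I$. It has more than $k/4$ elements because $o_u$ is not close to $o_j$, so $k-|I|>k/4$.

Hence the sum in Lemma~\ref{lem:fit} has conditional expectation at most $2^{-k/4}W_j$. Markov's inequality completes the proof.
\end{proof}

The \emph{guided filter} takes a set $Y$ of resources, called the \emph{guide}, and a rate $p\in(0,1]$. It obtains $X$ from $Y$ by flipping the membership of each resource independently with probability $1/4$. It declares $o_j$ eligible if $o_j$ matches $X$ and an independent coin with success probability $p$ succeeds. Let $\beta=1.76^{-k}$.

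\begin{lem}\label{lem:guided}
Fix the proposals and $Y$. If $D(Y,o_j)\le k/4$, the guided filter accepts $o_j$ with probability at least $\beta p(1-pW_j)$. This remains true if a fixed set of other proposals is made ineligible.
\end{lem}
\begin{proof}
The probability that $o_j$ matches $X$ is
\[
3^{-D(Y,o_j)}(3/4)^{|S(o_j)|}\ge\bigl(3^{-1/4}\cdot 3/4\bigr)^k\ge\beta .
\]
Its own coin succeeds with probability $p$. Given these events, each earlier proposal is eligible with probability at most $p$. Now apply Lemma~\ref{lem:fit} and Markov's inequality.
\end{proof}

It remains to find a good guide. To \emph{sample a guide at rate $p$} from a list of options $y_1,\dots,y_h$, select each index independently with probability $p$, and let $Y$ be the union of $B(y_u)$ over the selected $u$.

\begin{lem}\label{lem:guide}
Let $y_1,\dots,y_h$ be independent random options (possibly deterministic), and let $o$ be an option with $\E\sum_u w(y_u,o)\le\Gamma$. Let $\nu=1$ if $o$ is light, and otherwise let $\nu$ be the probability that some $y_u$ is close to $o$. A guide $Y$ sampled at rate $p$ satisfies
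\[
\Pr[D(Y,o)\le k/4]\ge p\nu(1-p\Gamma).
\]
\end{lem}
\begin{proof}
We may assume $p\Gamma\le1$. Say that $u$ \emph{intrudes} if it is selected and $B(y_u)$ meets $S(o)$. The expected number of intruders is at most $p\Gamma$. If $o$ is light and there is no intruder, then $D(Y,o)=|B(o)|\le k/4$, which settles the light case.

Otherwise let $F_u$ be the event that $u$ is selected, $y_u$ is close to $o$, and no other index intrudes. On $F_u$ we have $D(Y,o)=D(B(y_u),o)\le k/4$. Also $u$ itself intrudes on $F_u$, so these events are disjoint. By independence,
\[
\Pr[F_u]\ge p\Pr[y_u\text{ is close to }o]\,(1-p\Gamma).
\]
Sum over $u$ and use the union bound $\nu\le\sum_u\Pr[y_u\text{ is close to }o]$.
\end{proof}

We now combine the two filters.

\begin{prop}\label{prop:ocrs}
Suppose that the proposals are independent, have known distributions, and satisfy $\E\sum_j a(o_j)\le\vo$. There is a filter that accepts each $o_j$ with probability at least $1/(2^k+O(1.8^k))$, conditioned on any outcome of $o_j$.
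\end{prop}
\begin{proof}
A column with at most $k$ nonzeroes also has at most $32$ nonzeroes if $k<32$, so we may assume $k\ge32$. Set
\[
p=\frac1{4k},\qquad M=\frac{64k^2}{\beta},\qquad \eta=2k\,2^{-k/4}\le\frac14 .
\]
We use the following filter.

\begin{center}\fbox{\begin{minipage}{0.88\textwidth}
\textsc{MixedFilter}
\begin{enumerate}
\item With probability $2^k/(2^k+M)$, run the fair filter.
\item Otherwise, draw an independent copy $y_1,\dots,y_n$ of the proposals, sample a guide from it at rate $p$, and run the guided filter with rate $p$.
\end{enumerate}
\end{minipage}}\end{center}

Condition on $o_j=o$. Since $|S(o)|\le k$, both $\E[W_j]$ and $\E\sum_uw(y_u,o)$ are at most $2k$. Define $\nu$ as in Lemma~\ref{lem:guide}. The $y_u$ are distributed like the proposals, so some earlier proposal is close to $o$ with probability at most $\nu$. By Lemma~\ref{lem:fair}, the first branch accepts $o_j$ with probability at least $2^{-k}(1-\nu-\eta)$.

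In the second branch, Lemma~\ref{lem:guide} gives $D(Y,o)\le k/4$ with probability at least $p\nu/2$. The guide is independent of the proposals, so by Lemma~\ref{lem:guided} this branch accepts $o_j$ with probability at least $(p\nu/2)(\beta p/2)=\nu/M$.

Altogether, $o_j$ is accepted with probability at least
\[
\frac{(1-\nu-\eta)+\nu}{2^k+M}=\frac{1-\eta}{2^k+M}.
\]
The reciprocal is at most $(2^k+M)(1+2\eta)=2^k+O(k2^{3k/4}+k^2\,1.76^k)=2^k+O(1.8^k)$.
\end{proof}

\begin{againA}
In the prophet model, $k$-sparse online packing has a polynomial time algorithm with ratio $2^k+O(1.8^k)$.
\end{againA}
\begin{proof}
Let $R_j$ denote the $j$th request. We use the standard relaxation, with a variable $x_{jRo}\ge0$ for each $j$, each possible outcome $R$ of $R_j$, and each $o\in R$:
\[
\Lambda=\max\Bigl\{\sum_{j,R,o}c(o)x_{jRo}:\ \sum_{j,R,o}a(o)x_{jRo}\le\vo;\quad \forall j,R:\ \sum_{o\in R}x_{jRo}\le\Pr[R_j=R]\Bigr\}.
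\]
The probabilities that $R_j=R$ and the hindsight optimum takes $o$ from it form a feasible solution, so $\Lambda\ge\E[\OPT]$. Let $x$ be optimal. When $R_j=R$, propose $o\in R$ with probability $x_{jRo}/\Pr[R_j=R]$, and propose the null option with the remaining probability. The proposals are independent, and
\begin{equation}\label{eq:props}
\E\sum_ja(o_j)\le\vo,\qquad\E\sum_jc(o_j)=\Lambda .
\end{equation}
Proposition~\ref{prop:ocrs} now gives the ratio. All steps take polynomial time.
\end{proof}

\subsection{Improvements for Few Resources}
When values are nearly equal, it is enough to bound the number of conflicts on average. For this we use an observation from the offline algorithm of Pritchard and Chakrabarty~\cite{PC}: conflicts can be directed so that indegrees are small, and then outdegrees are small on average.

\begin{proof}[Proof of Theorem~\ref{thm:few}(a)]
Use the proposals in \eqref{eq:props}, and assume $\Lambda>0$. The expected number of proposals with a big entry is at most $2m$. So those of value at most $\Lambda/(4m)$ contribute at most $\Lambda/2$, and we ignore them. Divide the remaining options into the following classes:
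\begin{enumerate}
\item[(i)] the options with no big entry;
\item[(ii)] the other options of value more than $2\Lambda$;
\item[(iii)] $\lceil\log_28m\rceil$ further classes, in each of which the values differ by at most a factor 2.
\end{enumerate}
Choose the class whose proposals have the largest expected total value, and reject everything else. It suffices to collect an $\Omega(1/k)$ fraction of this value.

For class (i), make each proposal eligible with probability $p=1/(4k)$. All of them match $X=\varnothing$. By Lemma~\ref{lem:fit} and Markov's inequality, each is accepted with probability at least $p(1-2kp)=p/2$.

For class (ii), the expected number of proposals is at most $1/2$. Accept the first one. Each is then accepted with probability at least $1/2$.

For a class of type (iii), let $G$ be its expected number of proposals, and make each eligible with probability $p=1/(8k)$. Draw an arc from $u$ to $j\ne u$ if both proposals are eligible and $B(o_u)$ meets $S(o_j)$. Given $o_j$ and its eligibility, the expected indegree of $j$ is at most $2kp$. So the expected number of arcs is at most $2kp^2G$.

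An eligible proposal $o_j$ that does not fit either has an outgoing arc, or finds load more than $1/2$ on a resource of $S(o_j)\setminus B(o_j)$. The expected number of the first kind is at most the expected number of arcs. By Markov's inequality, the expected number of the second kind is also at most $2kp^2G$. We therefore accept at least $pG(1-4kp)=pG/2$ proposals in expectation, which is at least a $p/4$ fraction of the value of the class.
\end{proof}

\section{Ratio $(1+O(1/k))2^k$ in Random Order}\label{sec:secretary}
Without known distributions we cannot draw an independent copy of the proposals. Instead we cut time into short blocks and sample the guide from past proposals. A close proposal, if there is one, will almost always lie in an earlier block.

\begin{againB}
In the random-order model, $k$-sparse online packing has a polynomial time algorithm with ratio $(1+O(1/k))2^k$.
\end{againB}
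\begin{proof}
Let $p=k^{-3}$. As before, we may replace $k$ by a large constant if it is smaller. So assume that $k>10$, $2^{-k/4}\le p$ and $\beta k^{-10}\ge2^{-k}$. By simulating empty requests at uniformly random positions, we may also assume that $k^3$ divides $n$. Divide the positions into $k^3$ consecutive \emph{blocks} of equal length.

Let $Q_j$ be the set of the first $j$ requests. Let $x^{(j)}$ be an optimal solution to the linear relaxation of the packing problem on $Q_j$, with full capacities. We make it depend only on the set $Q_j$, by sorting the requests by their descriptions before solving and averaging the solution over identical requests.

\begin{center}\fbox{\begin{minipage}{0.88\textwidth}
\textsc{BlockFilter}
\begin{enumerate}
\item For $j\le n/k$, let $o_j$ be null. For $j>n/k$, draw $o_j$ from the options of the $j$th request with the probabilities given by $x^{(j)}$, and let it be null with the remaining probability.
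\item With probability $1-1/k$, decided at the start, run the fair filter.
\item Otherwise choose a block uniformly at random. When it begins, sample a guide at rate $p$ from all proposals so far. Run the guided filter with rate $p$ in this block, and reject all proposals outside it.
\end{enumerate}
\end{minipage}}\end{center}

We first bound values and loads, following~\cite{KRTV}. Let $j>n/k$. Restricting an optimal solution to $Q_j$ shows that $x^{(j)}$ has expected value at least $(j/n)\OPT$. The $j$th request is uniform in $Q_j$, so
\begin{equation}\label{eq:value}
\E[c(o_j)]\ge\OPT/n .
\end{equation}
Next let $n/k<u<j$. Condition on $Q_u$, on the order of the requests after position $u$, and on the randomness used to draw their proposals. This determines $o_j$ and $x^{(u)}$, and leaves the $u$th request uniform in $Q_u$. Hence $\E[a_i(o_u)\mid o_j]\le1/u\le k/n$ for each resource $i$. Let $W'_j$ be the part of $W_j$ that comes from the block containing $j$. Then
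\begin{equation}\label{eq:loads}
\E[W_j\mid o_j]\le2k\cdot n\cdot\frac kn=2k^2,\qquad
\E[W'_j\mid o_j]\le2k\cdot\frac n{k^3}\cdot\frac kn=\frac2k .
\end{equation}

We claim that for each fixed sequence of proposals,
\begin{equation}\label{eq:accept}
\Pr[o_j\text{ is accepted}]\ge2^{-k}\bigl(1-1/k-W'_j-2pW_j\bigr).
\end{equation}
We may assume that $W'_j<1$ and $pW_j<1$. If no earlier proposal is close to $o_j$, then Lemma~\ref{lem:fair} gives probability at least $(1-1/k)2^{-k}(1-pW_j)$, which is enough.

Suppose instead that an earlier proposal $o_u$ is close to $o_j$. If $o_j$ is not light, then $w(o_u,o_j)>1$, so $u$ lies in an earlier block. With probability $k^{-4}$ the algorithm takes step 3 and chooses the block of $j$. In that event, whether or not $o_j$ is light, Lemma~\ref{lem:guide} applies with $\nu=1$ and $\Gamma=W_j$. Together with Lemma~\ref{lem:guided}, it shows that $o_j$ is accepted with probability at least
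\[
k^{-4}\cdot p(1-pW_j)\cdot\beta p(1-pW_j)=\beta k^{-10}(1-pW_j)^2\ge2^{-k}(1-2pW_j).
\]
This proves \eqref{eq:accept}.

By \eqref{eq:loads} and \eqref{eq:accept}, conditioned on $o_j$ alone, it is accepted with probability at least $2^{-k}(1-7/k)$. Summing \eqref{eq:value} over $j>n/k$ gives $\E[\ALG]\ge2^{-k}(1-7/k)(1-1/k)\OPT$.
\end{proof}

\section{Hardness of $k$-Sparse Online Packing}\label{sec:hard}
Here is a sketch. The resources are arranged in layers, and each request has a level. A request has tiny entries in layers below its level and entries equal to 1 in layers above it. Entries equal to 1 are rare, so in hindsight almost all the value can be collected. An online algorithm can take a request only if its resources in higher layers are unused. Its resources in lower layers must almost always be in use already, since there are too few of them to open a new one each time.

So at each level, the algorithm would like the layers below to be in use and the layers above to be unused. We spread the resources of a request evenly over all distance scales from its level. Then, at most levels, no state of the algorithm suits a random resource with probability noticeably more than $1/2$.

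\subsection{The Instances}
Let $K\ge2$ and $L\ge55$ be integers, and put $\lambda=\ln L\ge4$. There are disjoint \emph{layers} of resources $V_1,\dots,V_{3L}$, with $|V_s|=K^{2s-1}$. The set of \emph{levels} is $T=\{L+1,\dots,2L\}$. For $t\in T$ let $N_t=K^{2t}$. Put $n=K\sum_{t\in T}N_t$. Define
\[
\kappa(d)=\frac d{d^2+1},\qquad Z_t^-=\sum_{s=1}^{t-1}\kappa(t-s),\qquad Z_t^+=\sum_{s=t+1}^{3L}\kappa(s-t),\qquad Z_t=Z_t^-+Z_t^+ .
\]
The sums $Z_t^\pm$ each have between $L$ and $2L$ terms, and $1/(d+1)\le\kappa(d)\le1/d$ for $d\ge1$. Therefore
\begin{equation}\label{eq:Z}
\lambda-1\le Z_t^\pm\le\lambda+2 .
\end{equation}
Let $\pi_t$ be the distribution on resources that picks layer $s$ with probability $|\kappa(t-s)|/Z_t$, and then a uniform element of $V_s$. It never picks layer $t$.

A \emph{type} is a tuple $\omega=(t;i_1,\dots,i_k)$, where $t\in T$ and each $i_h$ is in the support of $\pi_t$. Its \emph{weight} is $\varphi(\omega)=N_t\prod_h\pi_t(i_h)$. The types of level $t$ have total weight $N_t$, so all types together have weight $n/K$. Let $\Omega$ be the set of types and let $\delta=1/(2n|\Omega|)$. The option of type $\omega$ has value $1/N_t$. Its column has entry $\delta$ at each $i_h$ in a layer $s<t$, entry 1 at each $i_h$ in a layer $s>t$, and zeroes elsewhere.

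We consider two instances, each with $n$ \emph{rounds}.
\begin{itemize}
\item In the \emph{i.i.d.\ instance}, a round is one request. It offers the option of type $\omega$ with probability $\varphi(\omega)/n$, and only the null option with the remaining probability $1-1/K$.
\item In the \emph{fixed-matrix instance}, a round has one request for each type, in a fixed order. The request for $\omega=(t;i_1,\dots,i_k)$ always has the column of $\omega$. Independently of all others, it has value $1/N_t$ with probability $\varphi(\omega)/n$, and value 0 otherwise.
\end{itemize}
A request of positive value is \emph{active}. We may assume that algorithms accept only active requests. In both instances each level has expected total value 1, so the expected total value of all requests is $L$.

\begin{lem}\label{lem:opt}
In both instances, $\E[\OPT]\ge(1-2k^2/K)L$.
\end{lem}
\begin{proof}
Keep an active request unless some other active request has entry 1 at one of its resources. The result is feasible: a kept entry 1 is alone on its resource, and the entries $\delta$ on any resource sum to at most $1/2$. For $i\in V_s$, the expected number of active requests with entry 1 at $i$ is at most
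\begin{equation}\label{eq:rare}
\sum_{t\in T,\ t<s}N_t\cdot\frac{k}{|V_s|}\le\frac{2K^{2s-2}k}{K^{2s-1}}=\frac{2k}K .
\end{equation}
The requests are independent, so an active request of any given type is dropped with probability at most $2k^2/K$.
\end{proof}

For $g\in[0,1]^{3L}$ and $t\in T$, define
\[
q_t(g)=\frac1{Z_t}\Bigl(\sum_{s<t}\kappa(t-s)g_s+\sum_{s>t}\kappa(s-t)(1-g_s)\Bigr)\in[0,1],
\qquad\Phi=\max_g\sum_{t\in T}q_t(g)^k .
\]

\begin{lem}\label{lem:alg}
In both instances, every online algorithm has $\E[\ALG]\le\Phi+2L/K$.
\end{lem}
\begin{proof}
Let $U$ be the current set of resources with positive load. Say that a type $(t;i_1,\dots,i_k)$ \emph{agrees} with $U$ if each $i_h$ belongs to $U$ exactly when its layer is below $t$.

Suppose that a request of level $t$ is accepted although it does not agree with $U$. Its entries 1 must lie outside $U$, so it adds to $U$ a resource from a layer below $t$. This can happen at most $\sum_{s<t}|V_s|\le2K^{2t-3}\le N_t/K$ times at level $t$. Over all levels, these requests contribute at most $L/K$.

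Next consider the active requests that are preceded by another active request in the same round. There are none in the i.i.d.\ instance. In the other instance, independence shows that an active request is so preceded with probability at most $1/K$. These requests contribute at most $L/K$ in expectation.

Every other accepted request agrees with the set $U$ at the start of its round. Fix this set, which is independent of the requests in the round, and let $g_s=|U\cap V_s|/|V_s|$. The types of level $t$ that agree with $U$ have total weight $N_tq_t(g)^k$. So the requests in the round that agree with $U$ have expected total value $\frac1n\sum_tq_t(g)^k\le\Phi/n$. Sum over the $n$ rounds.
\end{proof}

\subsection{A Discrete Hilbert Transform}
To bound $\Phi$, write
\begin{equation}\label{eq:q}
q_t(g)=\frac{Z_t^++\Psi_t}{Z_t},\qquad\text{where}\quad\Psi_t=\sum_{s=1}^{3L}\kappa(t-s)g_s .
\end{equation}
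The sequence $\Psi$ is a smoothed Hilbert transform of $g$. A single $\Psi_t$ can be as large as $Z_t^-$, but we show that most are much smaller. The lemma below is a discrete form of the classical exponential integrability of the conjugate of a bounded function~\cite{Zyg}. Partial fractions with positive coefficients are also a classical tool for the Hilbert transform; see Loomis~\cite{Loomis}. We give a self-contained proof.

\begin{lem}\label{lem:hilbert}
For every $g\in[0,1]^{3L}$, we have $\sum_{t\in T}e^{\Psi_t}\le80\lambda L$.
\end{lem}
\begin{proof}
Consider the rational function
\[
f(z)=\prod_{s=1}^{3L}\Bigl(1+\frac{g_s}{z-s}\Bigr).
\]
Its poles are simple and it tends to 1 at infinity, so
\[
f(z)=1+\sum_{s=1}^{3L}\frac{\mu_s}{z-s},\qquad\text{where}\quad\mu_s=g_s\prod_{u\ne s}\Bigl(1+\frac{g_u}{s-u}\Bigr).
\]
Each $\mu_s$ is nonnegative, since $g_u\le1\le|s-u|$. Comparing the coefficients of $1/z$ at infinity gives $\sum_s\mu_s=\sum_sg_s\le3L$.

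We evaluate both expressions at $z=t+\sqrt{-1}$. The $s$th factor of the product has real part $1+g_s\kappa(t-s)$. We have $|\kappa|\le1/2$, and $1+y\ge e^{y-y^2}$ for $|y|\le1/2$. Also
\[
\sum_{d\in\mathbb Z}\kappa(d)^2\le2\Bigl(\frac14+\sum_{d\ge2}\frac1{d^2}\Bigr)<2 .
\]
Hence $|f(z)|\ge e^{\Psi_t-2}$. The partial fraction expansion then gives
\[
e^{\Psi_t-2}\le1+\sum_s\frac{\mu_s}{\max\{1,|t-s|\}} .
\]
For each $s$, we have $\sum_{t\in T}1/\max\{1,|t-s|\}\le1+2\sum_{d=1}^{2L}1/d\le2\lambda+5$. Summing over $t$ and using $\lambda\ge4$,
\[
\sum_{t\in T}e^{\Psi_t}\le e^2\bigl(L+3L(2\lambda+5)\bigr)\le10e^2\lambda L\le80\lambda L .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:phi}
(a) For fixed $k$, we have $\Phi\le(2^{-k}+o(1))L$ as $L\to\infty$. (b) If $k\ge2\lambda+4$, then $\Phi\le220\lambda$.
\end{lem}
\begin{proof}
Fix $g$. By Lemma~\ref{lem:hilbert}, at most $80L/\lambda$ levels have $\Psi_t>2\ln\lambda$. At the other levels we apply \eqref{eq:Z} and \eqref{eq:q}. This gives
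\[
\frac1L\sum_{t\in T}q_t(g)^k\le\frac{80}\lambda+\Bigl(\frac{\lambda+2+2\ln\lambda}{2\lambda-2}\Bigr)^k .
\]
The right side does not depend on $g$ and tends to $2^{-k}$, proving (a).

For (b), we have $k\ge Z_t$ by \eqref{eq:Z}. Since $q\le e^{-(1-q)}$,
\[
q_t(g)^k\le e^{-Z_t(1-q_t(g))}=e^{\Psi_t-Z_t^-}\le e^{\Psi_t+1}/L .
\]
By Lemma~\ref{lem:hilbert}, the sum over $t$ is at most $80e\lambda\le220\lambda$.
\end{proof}

\subsection{The Lower Bounds}
\begin{againC}
For every $k\ge1$, no algorithm for $k$-sparse online packing has ratio less than $2^k$ in the i.i.d.\ model, even if each request has one option. In the prophet model the same holds even if the matrix is fixed and only the values are random.
\end{againC}
\begin{proof}
By Lemmas~\ref{lem:opt} and~\ref{lem:alg}, on both instances every algorithm has ratio at least
\[
\frac{1-2k^2/K}{\Phi/L+2/K}.
\]
Let $K$ and $L$ tend to infinity, and apply Lemma~\ref{lem:phi}(a).
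\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(b)]
Take $K=L=\lfloor\ln m/(6\ln\ln m)\rfloor$, and build the i.i.d.\ instance with sparsity $k'=\lceil2\lambda+4\rceil$. For large $m$ we have $k'\le2\ln\ln m\le k$. The number of resources is at most $L^{6L}\le m$, and we may add unused ones. For large $m$, Lemma~\ref{lem:opt} gives $\E[\OPT]\ge L/2$. Lemmas~\ref{lem:alg} and~\ref{lem:phi}(b) give $\E[\ALG]\le220\lambda+2$. So the ratio is $\Omega(L/\lambda)=\Omega(\log m/(\log\log m)^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ocrs}]
For the positive part, propose each active column and apply Proposition~\ref{prop:ocrs}. For the negative part, take the fixed-matrix instance with $K\ge4k$, and let $x$ be the vector of activation probabilities. By \eqref{eq:rare} and the choice of $\delta$, every entry of $Ax$ is at most $2k/K+1/2\le1$. A $\gamma$-selectable online scheme collects expected value at least $\gamma L$, so $\gamma\le\Phi/L+2/K$ by Lemma~\ref{lem:alg}. Let $K$ and $L$ tend to infinity.
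\end{proof}

\section{Open Problems}
Our bounds agree up to a factor $1+o(1)$, but they do not determine the optimal ratio for small $k$. Our algorithms are also not posted-price mechanisms. It would be interesting to know whether prices, combined with random reservations of resources, can achieve $(1+o(1))2^k$.

The upper bound in Theorem~\ref{thm:few} has a factor $k$ that the lower bound does not account for, and its proof uses the known distributions. Is ratio $O(k\log 2m)$ also achievable in random order?

\end{document}
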